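\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\bd}{\mathbf d}
\newcommand{\km}{\mathrm k}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\Nm}{Nm}

\title[Rationality of complete intersections in products]{A rationality criterion for very general complete intersections in products of projective spaces}
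\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the rationality problem for very general complete intersections of $c$ ample hypersurfaces in $(\PP^N)^r$, for all $r\geq3$ and in every characteristic. Such a variety is rational if $c\leq N$ and there is a factor in which all equations are linear. In every other case it has no decomposition of the diagonal. This is the optimal form of a theorem of Liang and Xu, who require one equation to be nonlinear in all factors. For $r=2$ we prove the same criterion outside two families of degrees. We also treat products of unequal dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective geometrically integral variety of dimension $n$ over a field $k$. It is \emph{rational} if it is birational to $\PP^n_k$, \emph{stably rational} if some $X\times\PP^m_k$ is rational, and \emph{retract rational} if the identity of a dense open subset factors through an open subset of a projective space. A \emph{decomposition of the diagonal} is an equality
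$$
[\Delta_X]=z\times X+\Gamma\in\CH_n(X\times X)
$$
in which $z$ is a zero-cycle and the support of $\Gamma$ does not dominate the second factor. It exists exactly when $\deg:\CH_0(X_L)\to\ZZ$ is bijective for all fields $L\supset k$. Each of these four properties implies the next, see \cite[Section~7]{SchSurvey}.

We study these properties for complete intersections in $P=\prod_{j=1}^r\PP^{N_j}_k$. Throughout, $\bd=(d_{ij})$ is a $c\times r$ matrix of \emph{positive} integers, with $1\leq c<\sum_jN_j$.

\begin{definition}
A \emph{very general complete intersection} $X\subset P$ of degree matrix $\bd$ is the zero scheme of $c$ forms whose multidegrees are the rows of $\bd$ and which satisfy the following condition: once one coefficient of each form is scaled to $1$, the remaining coefficients are algebraically independent over the prime field $k_0$. A column of $\bd$ is \emph{linear} if all its entries are $1$.
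\end{definition}

This is the convention of \cite{LX}. By Bertini's theorem, $X$ is smooth and geometrically integral of positive dimension. Rows and multidegrees are compared entry by entry.

The specialization method of Voisin \cite{Voisin} and Colliot-Th\'el\`ene--Pirutka \cite{CTP} obstructs decompositions of the diagonal by degeneration. Totaro \cite{Totaro} used it to obtain a linear degree bound for hypersurfaces, and Schreieder \cite{SchSmall,SchTorsion} obtained a logarithmic one. Outside characteristic two, Hotchkiss \cite{Hotchkiss} then settled all degrees at least five, and B\"ohning, Graf von Bothmer, Pirutka and Zhang \cite{BBPZ} settled quartics. For earlier work on products of projective spaces, see Hassett--Pirutka--Tschinkel \cite{HPT}, Nicaise--Ottem \cite{NO}, Lange--Zhang \cite{LZ} and Fiammengo--L\"uders \cite{FL}.

The closest earlier work is that of Liang and Xu. They show, in every characteristic, that a very general complete intersection in $(\PP^N)^r$ has no geometric decomposition of the diagonal if one row of $\bd$ is at least $(3,2,\ldots,2)$ and $r\geq2$, or at least $(2,\ldots,2)$ and $r\geq3$ \cite[Theorems~1.1 and~1.3]{LX}. For $r\geq3$ this classifies hypersurfaces \cite[Corollary~1.4]{LX}. In higher codimension it leaves out every matrix that has an entry $1$ in each row. Our main result completes the classification.

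\begin{theorem}\label{thm:main}
Let $r\geq3$, and let $X\subset(\PP^N_k)^r$ be a very general complete intersection of codimension $c$ and degree matrix $\bd$, in any characteristic. The following are equivalent:
\begin{enumerate}
\item $X_{\bar k}$ is rational.
\item $X_{\bar k}$ is stably rational.
\item $X_{\bar k}$ is retract rational.
\item $X_{\bar k}$ has a decomposition of the diagonal.
\item $c\leq N$ and $\bd$ has a linear column.
\end{enumerate}
\end{theorem}

For example, the very general complete intersections in $(\PP^N)^3$ of degree matrices
$$
\begin{pmatrix}2&2&1\\1&1&2\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}2&1&1\\1&2&1\\1&1&2\end{pmatrix}
$$
are stably irrational for all $N\geq2$. They are Fano for $N\geq4$, and each of their defining hypersurfaces is rational.

For two factors we prove the following.

\begin{theorem}\label{thm:two}
Let $X\subset\PP^N_k\times\PP^N_k$ be a very general complete intersection, in any characteristic. Suppose that some row of $\bd$ has sum at least four, and that $X$ is not a hypersurface of bidegree $(2,2)$. Then conditions \textup{(1)--(5)} of Theorem~\ref{thm:main} are equivalent.
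\end{theorem}

Thus the pair of rows $(2,2),(1,1)$ and the pair $(3,1),(1,2)$ both give stably irrational varieties for all $N\geq2$. The first pair is treated in \cite[Section~5.2]{LX} for $N\leq5$, and for $N\leq3$ in characteristic two.

\begin{remark}
Our classification for $r=2$ is not complete. Apart from $(2,2)$ in $\PP^2\times\PP^2$, for which see \cite[Section~5.2]{LX}, two families are not decided here. The first consists of the hypersurfaces of bidegree $(2,2)$ with $N\geq3$. In the second, $2\leq c<N$, all rows are among $(1,1)$, $(2,1)$, $(1,2)$, and the last two both occur.
\end{remark}

The last theorem allows factors of different dimensions.

\begin{theorem}\label{thm:unequal}
Let $X\subset\prod_{j=1}^r\PP^{N_j}_k$ be a very general complete intersection, in any characteristic, with $N_1\geq\cdots\geq N_r\geq1$. Suppose that $\bd$ has no linear column. Then $X_{\bar k}$ has no decomposition of the diagonal in each of the following cases:
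\begin{enumerate}
\item $r\geq3$, $N_3\geq4$ and $N_1\leq\max\{N_3,N_3^2/10\}$.
\item The first column of $\bd$ has an entry at least four.
\end{enumerate}
\end{theorem}

For $r=3$, the exponent two in (1) cannot be raised, see Remark~\ref{rmk:sharp}. Part (2) puts no restriction on the dimensions. It was known when a single row is at least $(4,\ldots,4)$ or $(5,2,\ldots,2)$ \cite[Corollaries~1.7 and~5.9]{LX}, which includes the case $r=1$.

The proofs use two new constructions. First, we degenerate the $c$ equations to multilinear forms whose sum is zero. The next term in the sum of the equations may then contain monomials from all rows at once. Second, we give a toric subvariety of $(\PP^N)^3$ whose defining relations can be imposed one at a time, by squares, using only monomials that are nonlinear in at most one factor.

Several other ideas come from earlier work. Weighted degeneration along a toric subvariety is due to \cite{BBPZ}, where the subvariety is a Segre variety. Specialization in affine families follows Lange and Schreieder \cite{LS}. Our reference varieties are modelled on the convexity and reciprocity criteria of \cite[Corollary~3.21 and Theorem~3.27]{LX}. We prove a version in Milnor $K$-theory modulo two, so that characteristic two needs no separate argument. The proof of nonvanishing by degeneration to a fibration with a section goes back to \cite{SchSmall}. For $c=1$, Theorems~\ref{thm:main} and~\ref{thm:two} are the results of Liang and Xu recalled above, and we quote them.

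Section~\ref{sec:specialization} contains the specialization argument and Section~\ref{sec:reference} the reference varieties. Section~\ref{sec:chains} realizes these varieties as limits of complete intersections. The three theorems are proved in Section~\ref{sec:proofs}.

\section{Zero-cycles and specialization}\label{sec:specialization}

The existence of a decomposition of the diagonal is invariant under extensions of algebraically closed fields. In a fixed characteristic, all very general complete intersections with given $N_j$ and $\bd$ are base changes of the generic one. It is therefore enough to treat one of them, over a field of our choice.

\begin{lemma}\label{lem:forms}
If $\sum_id_{ij}\geq N_j+1$ for every $j$, then $X_{\bar k}$ has no decomposition of the diagonal.
\end{lemma}

\begin{proof}
By adjunction, $\omega_X$ is globally generated. In any characteristic, a smooth projective variety with a nonzero global differential form of positive degree has no decomposition of the diagonal \cite[Lemma~2.2]{Totaro}.
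\end{proof}

\begin{lemma}\label{lem:specialization}
Let $K$ be algebraically closed, and let $\mathcal V\subset(\Gm^s\times\bA^\rho)_{K[\tau]}$ be defined by $c$ equations. Let $V$ be the fiber at $\tau=0$. Assume the following.
\begin{enumerate}
\item The generic fiber of $\mathcal V$ is an open subset of a smooth projective geometrically integral $K(\tau)$-variety $X$ of positive dimension.
\item For some field $F\supset K$, there is a point $x\in V(F)$ at which the equations of $V$ have Jacobian rank $c$, and $[x]\neq0$ in $\CH_0(V_F)$.
\end{enumerate}
Then $X$ has no decomposition of the diagonal over $\overline{K(\tau)}$.
\end{lemma}

\begin{proof}
Suppose that it has one. The generic fiber of $\mathcal V$ is affine, so its complement in $X$ is nonempty. Choose a finite extension of $K((\tau))$ over which $X$ has a decomposition of the diagonal and this complement has a rational point. Since $K$ is algebraically closed, the extension has the form $K((\pi))$.

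The group $\CH_0(X_{F((\pi))})$ is generated by the chosen point of the complement. By localization, $\CH_0(\mathcal V_{F((\pi))})=0$. On the other hand, Hensel's lemma lifts $x$ to an $F[[\pi]]$-point of $\mathcal V$. The specialization homomorphism
$$
\CH_0(\mathcal V_{F((\pi))})\longrightarrow\CH_0(V_F)
$$
of \cite[Section~20.3]{Fulton}, which does not require properness, sends the generic point of this lift to $[x]\neq0$. This is a contradiction.
\end{proof}

\section{Reference varieties}\label{sec:reference}

In this section all fields contain a fixed algebraically closed field $\Omega$ of arbitrary characteristic. A \emph{monomial} in $t_1,\ldots,t_s$ has coefficient $1$ and may have negative exponents. Its \emph{class} is its exponent vector modulo two. In statements about polytopes we identify a monomial with its exponent vector in $\RR^s$. The Newton polytope of a Laurent polynomial $R$ is denoted by $\Newt(R)$.

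\subsection{Symbols and valuations}

Write $\km_n(L)=K_n^M(L)/2$. Since $-1$ is a square, $\{-1\}=0$ and $\{a,a\}=0$. A discrete valuation $v$ with uniformizer $\pi$ has a residue map $\partial_v:\km_{n+1}(L)\to\km_n(\kappa(v))$. It kills symbols of units and sends $\{\pi,u_1,\ldots,u_n\}$ to $\{\bar u_1,\ldots,\bar u_n\}$ for units $u_i$. If $E$ is the function field of a curve over a field $F$, the reciprocity law states that
\begin{equation}\label{eq:reciprocity}
\sum_v\Nm_{\kappa(v)/F}\partial_v(\beta)=0\qquad\text{for all }\beta\in\km_{n+1}(E),
\end{equation}
where $v$ runs over the normalized discrete valuations of $E/F$ \cite[Proposition~2.2 and Remark~2.4]{Rost}. No separability is needed.

The next lemma is standard in the theory of Pfister forms, compare \cite{SchTorsion}. We include a proof that covers characteristic two.

\begin{lemma}\label{lem:pfister}
Suppose that $\{t_1,\ldots,t_s\}\neq0$ in $\km_s(L)$, where $s\geq1$. Then the form
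$$
\varphi_s=\sum_{I\subseteq\{1,\ldots,s\}}\Bigl(\prod_{i\in I}t_i\Bigr)Y_I^2
$$
has no nontrivial zero over $L$, and $t_1,\ldots,t_s$ are algebraically independent over $\Omega$.
\end{lemma}

\begin{proof}
Let $\alpha_j=\{t_1,\ldots,t_j\}$, which is nonzero. We show by induction that $\varphi_j$ is anisotropic and that $\alpha_j\{b\}=0$ for each nonzero value $b$ of $\varphi_j$. This is clear for $\varphi_0=Y^2$.

A value of $\varphi_j$ at a nonzero vector has the form $b=A+t_jB$, where $A,B$ are values of $\varphi_{j-1}$ and are not both zero. If one of them is zero, then $b\neq0$, and $\alpha_j\{b\}=0$ follows from the induction hypothesis and $\{t_j,t_j\}=0$. Let $AB\neq0$. If $b=0$, then $\alpha_j=\alpha_{j-1}\{-A/B\}=0$, which is false. Thus $b\neq0$, and the Steinberg relation gives
$$
0=\alpha_{j-1}\{A/b,\,t_jB/b\}=\alpha_{j-1}\{b,\,t_jb\}=\alpha_j\{b\}.
$$

If the $t_i$ were algebraically dependent, then $\Omega(t_1,\ldots,t_s)$ would be a $C_{s-1}$-field \cite{Lang}. The quadratic form $\varphi_s$ in $2^s$ variables would then be isotropic.
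\end{proof}

\begin{lemma}\label{lem:values}
Let $v$ be a discrete valuation of a field $E$ that is trivial on $\Omega$. Suppose that $\partial_v\{h,t_1,\ldots,t_s\}\neq0$ for some $h,t_1,\ldots,t_s\in E^\times$.
\begin{enumerate}
\item If $m_i$ are monomials in the $t_j$ with distinct classes and $y_i\in E$, then
$v(\sum_im_iy_i^2)=\min_iv(m_iy_i^2)$.
\item If $R$ is a nonzero Laurent polynomial over $\Omega$, then $v(R(t))$ is the minimum of the valuations of the monomials that occur in $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a uniformizer $\pi$ and let $L=\kappa(v)(z)$, with $z$ an indeterminate. Define a homomorphism $\ini:E^\times\to L^\times$ by $\ini(u\pi^n)=\bar uz^n$ for units $u$. Then
$$
\partial_v\{y_0,\ldots,y_s\}=\partial_z\{\ini y_0,\ldots,\ini y_s\}.
$$
Indeed, both sides are multilinear, and they agree when each entry is a unit or $\pi$. Hence $\{\ini t_1,\ldots,\ini t_s\}\neq0$ in $\km_s(L)$.

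If the valuation of a sum exceeds the least valuation of its terms, then the images under $\ini$ of the terms of least valuation add up to zero. In (1) this would give a nontrivial zero of the form $\varphi_s$ built from the $\ini t_j$. In (2) it would give an algebraic relation among the $\ini t_j$. Lemma~\ref{lem:pfister} excludes both.
\end{proof}

\subsection{The convexity criterion}

\begin{theorem}\label{thm:reference}
Let $p$, $m_0,\ldots,m_q$ and $n_1,\ldots,n_e$ be monomials in $t_1,\ldots,t_s$, where $s\geq1$. Let $R_1,\ldots,R_e$ be nonzero Laurent polynomials over $\Omega$. Assume the following.
\begin{enumerate}
\item[(a)] The classes of $m_0,\ldots,m_q,n_1,\ldots,n_e$ are pairwise distinct.
\item[(b)] The monomial $p^2/m_0$ is an interior point, in $\RR^s$, of the convex hull $\Pi$ of the polytopes $n_j+2\Newt(R_j)$.
\end{enumerate}
Let $\varepsilon$ be an indeterminate and $K=\overline{\Omega(\varepsilon)}$. Let $V\subset(\Gm^s\times\bA^{q+1})_K$ be the zero scheme of
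\begin{equation}\label{eq:reference}
f=pU_0+\varepsilon\Bigl(\sum_{i=0}^qm_iU_i^2+\sum_{j=1}^en_jR_j^2\Bigr).
\end{equation}
Then there are a field $F\supset K$ and a point $x\in V(F)$ such that $(\partial f/\partial U_0)(x)\neq0$ and $[x]\neq0$ in $\CH_0(V_F)/2$.
\end{theorem}

\begin{proof}
For a field $F\supset K$, define a homomorphism on zero-cycles by
$$
\ev:Z_0(V_F)\longrightarrow\km_s(F),\qquad
[y]\longmapsto\Nm_{\kappa(y)/F}\{t_1(y),\ldots,t_s(y)\}.
$$

\smallskip\noindent\emph{Step 1: valuations at infinity.}
Let $C\subset V_F$ be an integral closed curve with function field $E$. Let $h\in E^\times$ and $\beta=\{h,t_1,\ldots,t_s\}$. We claim that every discrete valuation $v$ of $E/F$ with $\partial_v\beta\neq0$ has a center on $C$.

By (a), Lemma~\ref{lem:values} and the equation $f=0$, the number
$$
M=\min_{i,j}\bigl\{v(m_iU_i^2),\,v(n_jR_j^2)\bigr\}
$$
is finite and equals $v(pU_0)$. From $v(pU_0)\leq v(m_0U_0^2)$ we get $v(U_0)\geq v(p/m_0)$, and so $M\geq v(p^2/m_0)$. Let $\lambda$ be the linear function on $\RR^s$ that sends each monomial to its valuation. Lemma~\ref{lem:values}(2) gives $M\leq\min_\Pi\lambda$. Therefore
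$$
\lambda(p^2/m_0)\leq M\leq\min_\Pi\lambda.
$$
By (b), this forces $\lambda=0$ and $M=0$. Hence the $t_j$ are units and the $U_i$ are integral at $v$, which proves the claim.

\smallskip\noindent\emph{Step 2: rational equivalence.}
The valuations with a center on $C$ are the closed points of its normalization. For such a $v$, with center $y_v$, we have $\partial_v\beta=v(h)\{\bar t_1,\ldots,\bar t_s\}$. Thus
$$
\ev(\operatorname{div}_Ch)
=\sum_{v\text{ centered on }C}v(h)\,[\kappa(v):\kappa(y_v)]\ev[y_v]
=\sum_{v\text{ centered on }C}\Nm_{\kappa(v)/F}\partial_v\beta.
$$
By Step~1 and \eqref{eq:reciprocity}, the last sum is zero. So $\ev$ factors through $\CH_0(V_F)/2$.

\smallskip\noindent\emph{Step 3: nonvanishing.}
Let $F_0=\Omega(t_1,\ldots,t_s)$ be the rational function field, and let $F=F_0((\varepsilon^{\QQ}))$ be the field of Hahn series. Its subfield $\Omega((\varepsilon^\QQ))$ is algebraically closed \cite{MacLane}, so we may embed $K$ in $F$ over $\Omega(\varepsilon)$. Put $U_1=\cdots=U_q=0$. Modulo $\varepsilon$, the polynomial $f$ has the simple root $U_0=0$. Hensel's lemma lifts it to a simple root in $F_0[[\varepsilon]]$. This gives $x\in V(F)$ with $\ev[x]=\{t_1,\ldots,t_s\}$.

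Taking leading coefficients is a homomorphism $F^\times\to F_0^\times$. If $a,b\in F^\times$ satisfy $a+b=1$, then either one of their leading coefficients is $1$, or the two leading coefficients add up to $0$ or $1$. Hence this homomorphism induces a map $\km_s(F)\to\km_s(F_0)$. The image of $\ev[x]$ is $\{t_1,\ldots,t_s\}$, whose iterated residue along the coordinate hyperplanes is $1\in\ZZ/2$. Thus $\ev[x]\neq0$.
\end{proof}

\section{Chains of coordinates}\label{sec:chains}

We work on the chart $\prod_j\bA^{N_j}\subset P$. The coordinates of $\bA^{N_j}$ form the $j$th \emph{group}. A polynomial in these coordinates is \emph{multilinear} if it has degree at most one in each group. It is \emph{admissible} if the multidegree of each of its monomials is at most some row of $\bd$. Different monomials may use different rows.

\subsection{Chains and degenerations}

\begin{definition}\label{def:chain}
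A \emph{chain} for $(P,\bd)$ is a division of the affine coordinates into \emph{slots} $t_1,\ldots,t_s$, with $s\geq1$, and an ordered list $x_1,\ldots,x_\rho$, together with the following data. Each $x_i$ has a \emph{value} $\mu_i$, which is zero or a monomial in the slots. The value of a slot is the slot itself. Put
$$
\eta_i=x_i-\mu_i,\qquad I_i=(\eta_1,\ldots,\eta_{i-1})\subset k_0[t^{\pm1},x].
$$
Below, $\nu_i,m_i,n_j,p$ are monomials in the slots, and all polynomials have coefficients in $k_0$.
\begin{enumerate}
\item Each $x_i$ is declared \emph{linear} or \emph{quadratic}. A linear coordinate has a multilinear polynomial $E(x_i)\equiv\nu_i\eta_i\pmod{I_i}$. A quadratic coordinate has an admissible polynomial $Q(x_i)\equiv m_i\eta_i^2\pmod{I_i}$. We call $m_i$ its \emph{coefficient}.
\item One quadratic coordinate $x_o$ is \emph{distinguished}. It has an admissible polynomial $H\equiv p\eta_o\pmod{I_o}$.
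\item There is an admissible polynomial $G\equiv\sum_jn_jR_j^2\pmod{I_{\rho+1}}$, where the $R_j$ are nonzero Laurent polynomials in the slots.
\item The coefficients $m_i$ and the monomials $n_j$ have pairwise distinct classes.
\item The point $p^2/m_o$ is interior to the convex hull $\Pi$ of the polytopes $n_j+2\Newt(R_j)$.
\end{enumerate}
\end{definition}

If a quadratic coordinate other than $x_o$ also has a polynomial $E$ as in (1), we may declare it linear. The result is again a chain.

\begin{theorem}\label{thm:chain}
If $(P,\bd)$ has a chain with exactly $c-1$ linear coordinates, then a very general complete intersection of degree matrix $\bd$ has no decomposition of the diagonal over $\bar k$.
\end{theorem}

\begin{proof}
Choose an algebraically closed field $\Omega\supset k_0$ and polynomials $A_1,\ldots,A_c$ over $\Omega$ as follows. The polynomial $A_l$ contains every monomial of multidegree at most the $l$th row, and all coefficients of all $A_l$ are algebraically independent over $k_0$. Let $K=\overline{\Omega(\varepsilon)}$ and $e_i=3^{\rho-i}$. Define
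$$
S=\tau^{2e_1}\Bigl(\tau^{-e_o}H+\varepsilon\sum_{x_i\text{ quadratic}}\tau^{-2e_i}Q(x_i)+\varepsilon G\Bigr).
$$
This is an admissible polynomial with coefficients in $k_0[\varepsilon,\tau]$. Write $S=S_1+\cdots+S_c$, where $S_l$ has multidegree at most the $l$th row.

Let $x_{i(1)},\ldots,x_{i(c-1)}$ be the linear coordinates. Put $E_l=E(x_{i(l)})$ for $l<c$, and $E_c=-\sum_{l<c}E_l$. With $M=e_1+1$, let
$$
F_l=E_l+\tau^MS_l+\tau^{M+2e_1+1}A_l\qquad(1\leq l\leq c).
$$
All entries of $\bd$ are positive, so $F_l$ has multidegree at most the $l$th row. The coefficients of the $F_l$ are algebraically independent over $k_0(\varepsilon,\tau)$. Their homogenizations therefore define a very general complete intersection $X$ over $K(\tau)$.

On the open set where all slots are nonzero, substitute
$$
x_i=\mu_i+\tau^{e_i}U_i.
$$
Over $K(\tau)$ this is a change of coordinates on $\Gm^s\times\bA^\rho$. For $i\leq\rho$, every element of $I_i$ becomes divisible by $\tau^{3e_i}$. Every element of $I_{\rho+1}$ becomes divisible by $\tau$. Hence the left sides below lie in $K[\tau][t^{\pm1},U]$, and modulo $\tau$ we have
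\begin{align*}
\tau^{-e_{i(l)}}F_l&\equiv\nu_{i(l)}U_{i(l)}\qquad(l<c),\\
\tau^{-M-2e_1}(F_1+\cdots+F_c)&\equiv pU_o+\varepsilon\Bigl(\sum_{x_i\text{ quadratic}}m_iU_i^2+\sum_jn_jR_j^2\Bigr).
\end{align*}
Let $\mathcal V$ be defined by these $c$ left sides. Its generic fiber is an open subset of $X$. In its special fiber, the first $c-1$ equations eliminate the $U_{i(l)}$, and the last equation has the form \eqref{eq:reference}. Conditions (4) and (5) of Definition~\ref{def:chain} are the hypotheses of Theorem~\ref{thm:reference}. That theorem supplies the point needed in Lemma~\ref{lem:specialization}.
\end{proof}

The next lemma adds a factor to the product.

\begin{lemma}\label{lem:factor}
Suppose that $(P,\bd)$ has a chain in which $N'-1$ coordinates $y_1,\ldots,y_{N'-1}$ have nonzero values with distinct nonzero classes. Let $\bd'$ be obtained from $\bd$ by adding a column that is not linear. Then $(P\times\PP^{N'},\bd')$ has a chain with the same linear coordinates, in which the old coordinates keep their values.
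\end{lemma}

\begin{proof}
Call the new coordinates $z,u_1,\ldots,u_{N'-1}$. Let $z$ be a slot. Multiply $H$ and all old polynomials $Q(x_i)$ by $z$, and replace $G$ by $zG+(1+z)^2$. Append the $u_i$ as quadratic coordinates of value zero, with $Q(u_i)=y_iu_i^2$. These polynomials are admissible, because the new column has positive entries and one of them is at least two.

The old classes are now odd in $z$. The new classes, those of $1$ and of the values of the $y_i$, are even in $z$ and distinct. The new polytope contains a copy of $\Pi$ at height one in the $z$-direction, and points at heights zero and two. The point $(zp)^2/(zm_o)$ lies in the relative interior of that copy, so it is an interior point.
\end{proof}

\subsection{Three factors}

\begin{proposition}\label{prop:three}
Let $r=3$ and $N_1\geq N_2\geq N_3=n\geq3$, with $N_1\leq\max\{n,n^2/10\}$. Suppose that $\bd$ has no linear column, that $c\leq N_1$, and that $(n,c)\neq(3,1)$. Then $(P,\bd)$ has a chain with $n$ slots and exactly $c-1$ linear coordinates.
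\end{proposition}

\begin{proof}
Since no column is linear, a monomial is admissible if it has degree at most two in one group and at most one in the other two. We index the groups by $\ZZ/3$.

\smallskip\noindent\emph{Step 1: the coordinates.}
Assume first that $N_1=n$ and $c\geq2$. For $1\leq i\leq n$, choose
$$
a_i\text{ in group }i,\qquad a_i'\text{ in group }i+1,\qquad b_i\text{ in group }i+2.
$$
This names all $n$ coordinates of each group. The slots are $a_1,\ldots,a_n$. The other coordinates are ordered as
$$
a_1',\ b_2,\ a_2',\ b_3,\ a_3',\ \ldots,\ b_n,\ a_n',\ b_1.
$$
The value of $a_i'$ is $a_i^{-1}$. The value of $b_i$ is $a_{i-1}a_i$ for $i\geq2$, and that of $b_1$ is zero.

Let $a_1'$ be linear, with $E(a_1')=a_1a_1'-1$. Let $b_1$ be distinguished, with $Q(b_1)=b_1^2$ and $H=b_1$. Thus $p^2/m_o$ is the origin. Put $y_2=a_3$ and $y_i=a_{i-2}$ for $i\geq3$, so that $y_i$ is in group $i+1$. For $2\leq i\leq n$ define
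\begin{align*}
Q(b_i)&=y_i\bigl(a_{i-1}'b_i^2-2a_ib_i+a_{i-1}a_i^2\bigr)
&&\equiv y_ia_{i-1}^{-1}(b_i-a_{i-1}a_i)^2,\\
Q(a_i')&=a_ib_i(a_i')^2-2b_ia_i'+a_{i-1}
&&\equiv a_{i-1}a_i^2(a_i'-a_i^{-1})^2.
\end{align*}
The congruences hold modulo the relations of the earlier coordinates. Each of the triples
$$
(y_i,a_{i-1}',b_i),\qquad(y_i,a_i,b_i),\qquad(y_i,a_{i-1},a_i),\qquad(a_i,b_i,a_i')
$$
meets all three groups, so both polynomials are admissible.

Put $h_n=1$, $h_{n-1}=a_n$ and $h_i=b_n$ for $i\leq n-2$, and let
$$
G=\sum_{i=1}^nh_i(a_i+2+a_i')\equiv\sum_{i=1}^nh_ia_i^{-1}(1+a_i)^2,
$$
where $h_i$ on the right stands for its value. The polynomial $G$ has total degree two, so it is admissible.

\smallskip\noindent\emph{Step 2: classes and convexity.}
Write a class as the set of indices of the slots with odd exponent. The classes that occur are the following.
$$
\begin{array}{c|l}
Q(b_1)&\varnothing\\
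Q(a_i'),\ 2\leq i\leq n&\{1\},\ldots,\{n-1\}\\
Q(b_2)&\{1,3\}\\
Q(b_i),\ 3\leq i\leq n&\{1,2\},\{2,3\},\ldots,\{n-2,n-1\}\\
G&\{n\},\ \{n-1,n\},\ \{i,n-1,n\}\text{ for }1\leq i\leq n-2
\end{array}
$$
They are pairwise distinct for $n\geq3$.

The polytope $\Pi$ contains the points $h_ia_i$ and $h_ia_i^{-1}$. Let $\lambda$ be a linear function that is nonnegative on $\Pi$. Taking $i=n$ gives $\lambda(a_n)=0$. Taking $i=n-1$ then gives $\lambda(a_{n-1})=0$. Hence $\lambda(h_i)=0$ and $\lambda(a_i)=0$ for all $i$. So the origin is an interior point of $\Pi$, and we have a chain with one linear coordinate.

\smallskip\noindent\emph{Step 3: hypersurfaces.}
Let $c=1$, so that $n\geq4$ and the only row is at least $(2,2,2)$. We change the roles of two coordinates. Let $a_1'$ be quadratic and distinguished, with $Q(a_1')=(a_1a_1'-1)^2$ and $H=a_1a_1'-1$. Its coefficient $a_1^2$ has class $\varnothing$, and $p=a_1$, so $p^2/m_o$ is still the origin. Let $Q(b_1)=a_2a_4b_1^2$. The class $\{2,4\}$ is not in the table. This gives a chain without linear coordinates.

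\smallskip\noindent\emph{Step 4: larger factors.}
Let $N_1>n$, so that $n\geq11$. Append each remaining coordinate $u$ as a quadratic coordinate of value zero. If $u$ is in group $j$, take
$$
Q(u)=b_ia_lu^2,\qquad 2\leq i,l\leq n-1,\quad i\neq l,\quad i\equiv l\equiv j-1\pmod3,
$$
with a different pair $(i,l)$ for each $u$. This monomial is admissible. The class $\{i-1,i,l\}$ has three elements and avoids $n$, so it has not been used. It determines $(i,l)$, since $i-1$ is the only element that is alone in its residue class modulo three. For each $j$ there are at least $(n-4)(n-7)/9$ pairs. This is enough, because
$$
n+\frac{(n-4)(n-7)}9=\frac{n^2-2n+28}9\geq\frac{n^2}{10}.
$$

\smallskip\noindent\emph{Step 5: the number of linear coordinates.}
Let $c\geq2$. The polynomials $a_ia_i'-1$, $b_i-a_{i-1}a_i$ and $u$ are multilinear. Hence every coordinate other than the slots and $b_1$ may be declared linear. There are at least $N_1+n-1\geq c-1$ such coordinates. Declare $a_1'$ and $c-2$ others linear.
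\end{proof}

\subsection{Quartic equations}

The following sequence serves both for one factor and for two.

\begin{construction}\label{constr:quartic}
For $n\geq1$, consider the list of $3n+1$ coordinates
\begin{equation}\label{eq:list}
v_0,\ v_0',\ v_1,\ v_1',\ v_2,\ w_2,\ v_2',\ \ldots,\ v_n,\ w_n,\ v_n'.
\end{equation}
The slots are $v_0,v_0',v_1,\ldots,v_n$. Put $\theta=v_0v_0'$. The value of $v_i'$ is $\theta/v_i$, and the value of $w_i$ is $v_{i-1}v_i/v_0$. For $2\leq i\leq n$, define the quartics
\begin{align*}
Q(v_1')&=(v_1v_1'-\theta)^2,\\
Q(w_i)&=v_0v_{i-1}'w_i^2-2\theta v_iw_i+v_0'v_{i-1}v_i^2,\\
Q(v_i')&=v_iw_i(v_i')^2-2v_0'v_{i-1}v_iv_i'+\theta v_0'v_{i-1}.
\end{align*}
Substituting the values of the earlier coordinates gives the congruences of Definition~\ref{def:chain}(1). The coefficients are $v_1^2$, $v_0\theta/v_{i-1}$ and $v_{i-1}v_i^2/v_0$, respectively. Finally, let
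$$
\ell=\sum_{i=0}^n(v_i+v_i'),\qquad G_*=v_n'v_0(1+\ell)^2+v_n'v_0'(1+\ell)^2.
$$
\end{construction}

\begin{lemma}\label{lem:quartic}
Construction~\ref{constr:quartic} has the following properties.
\begin{enumerate}
\item The values of the coordinates \eqref{eq:list}, the coefficients of the polynomials $Q$, the values of $v_n'v_0$ and $v_n'v_0'$, and $\theta$ have pairwise distinct classes.
\item The point $\theta^2/v_n$ is interior to the polytope $\Pi$ of $G_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
The values of the coordinates have odd degree. Their classes are those of $v_0$, $v_0'$, $v_i$, $\theta v_i$ for $i\geq1$, and $v_0v_{i-1}v_i$ for $i\geq2$. The other monomials have even degree. The coefficients have the classes of $1$, $v_0'v_i$ and $v_0v_i$ for $1\leq i<n$. The remaining three have the classes of $v_0'v_n$, $v_0v_n$ and $v_0v_0'$. This proves (1).

The values of the $v_i$ and $v_i'$ are the vertices of a cross-polytope with center $\theta^{1/2}$, which spans the hyperplane of degree one. Hence $\Newt(1+\ell)$ is a pyramid over it with apex at the origin, and $\theta^{1/2}$ is interior to $2\Newt(1+\ell)$. The polytope $\Pi$ is the Minkowski sum of $2\Newt(1+\ell)$ and the segment from $v_0\theta/v_n$ to $v_0'\theta/v_n$. The midpoint of this segment is $\theta^{3/2}/v_n$, which proves (2).
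\end{proof}

\begin{proposition}\label{prop:one}
Let $P=\PP^N$ with $N\geq2$, and suppose that $\bd$ has an entry at least four. Then $(P,\bd)$ has a chain without linear coordinates in which $N-1$ coordinates have nonzero values with distinct nonzero classes.
\end{proposition}

\begin{proof}
All polynomials of degree at most four are admissible. In each case below, $u$ denotes an additional last coordinate of value zero.

For $N=2$, take a slot $v$, and let $Q(u)=u^2$, $H=vu$ and $G=v(1+v)^2$.

For $N=3n+2$ with $n\geq1$, use Construction~\ref{constr:quartic} with $G=G_*$. Let $u$ be distinguished, with $Q(u)=v_nu^2$ and $H=\theta u$. Lemma~\ref{lem:quartic} gives all assertions.

For $N=3n$, put $v_0=1$ in Construction~\ref{constr:quartic} and delete this coordinate, so that $\theta=v_0'$. Take $G=\theta\ell^2$. Let $v_1'$ be distinguished, with $H=\theta(v_1v_1'-\theta)$. Then $p^2/m_o=\theta^2$ is the center of $\Pi$, which is a cross-polytope of full dimension. The coefficients have the classes of $1$, $\theta v_i$ and $v_i$ for $1\leq i<n$, and $G$ uses the class of $\theta$. The $3n$ coordinates have the classes of $\theta$, $v_i$, $\theta v_i$ for $i\geq1$, and $v_{i-1}v_i$ for $i\geq2$. These are distinct and nonzero.

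For $N=3n+1$, add $Q(u)=v_nu^2$ to the preceding chain.
\end{proof}

\subsection{Two factors}

\begin{proposition}\label{prop:two}
Let $P=\PP^N\times\PP^N$ and $2\leq c\leq N-1$. Suppose that one of the following holds:
\begin{enumerate}
\item[(A)] Some row of $\bd$ is at least $(2,2)$.
\item[(B)] Some row is at least $(3,1)$ and some row is at least $(1,2)$.
\end{enumerate}
Then $(P,\bd)$ has a chain with exactly $c-1$ linear coordinates.
\end{proposition}

\begin{proof}
In both cases the bidegrees $(2,1)$ and $(1,2)$ are admissible.

\smallskip\noindent\emph{Step 1: $N=3n+1$ or $N=3n+2$, with $n\geq1$.}
Place the list \eqref{eq:list} in the first group. For each member $y$, take a \emph{copy} $\hat y$ in the second group, with the same value. We run through \eqref{eq:list}, listing first $y$, unless it is a slot, and then $\hat y$.

Consider a monomial of degree at most four in the first group. Suppose that all but at most two of its factors have copies that are already listed. Replacing some of these factors by their copies makes it admissible: in case (A) we reach bidegree at most $(2,2)$, and in case (B) at most $(3,1)$. The monomial does not change modulo the earlier relations. We apply this to all monomials of $Q(v_i')$, $Q(w_i)$ and $G=G_*$.

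Let $\hat v_0$ be linear, with $E(\hat v_0)=\hat v_0-v_0$. If $y\neq v_0$ and $g$ is its predecessor in \eqref{eq:list}, let
\begin{equation}\label{eq:copy}
Q(\hat y)=g\hat y^2-2gy\hat y+\hat gy^2\equiv g(\hat y-y)^2.
\end{equation}
This is admissible, and its coefficient is the value of $g$. The distinguished coordinate is the copy $\hat y$ for which $g=v_n$, with
$$
H=v_0\hat v_0'(\hat y-y).
$$
Then $p^2/m_o=\theta^2/v_n$. If $N=3n+2$, one coordinate $u$ remains in the first group and one coordinate $u'$ in the second. Append them with value zero, and let $Q(u)=v_0\hat v_0'u^2$ in case (B), $Q(u)=\hat v_0\hat v_0'u^2$ in case (A), and $Q(u')=v_n'(u')^2$. Their coefficients are $\theta$ and the value of $v_n'$, and $v_n'$ is not a predecessor in \eqref{eq:list}. By Lemma~\ref{lem:quartic}, we have a chain.

Each of the $3n\geq N-2$ undistinguished copies may be declared linear, with $E(\hat y)=\hat y-y$. Since $1\leq c-1\leq N-2$, we can arrange exactly $c-1$ linear coordinates.

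\smallskip\noindent\emph{Step 2: $N=3n$ with $n\geq2$, in case \textup{(A)}.}
Start from the chain for $3n+1$. Delete $w_2$ from the first group and $\hat v_1'$ from the second. The coordinate $\hat w_2$ takes over the role of $w_2$, with
$$
Q(\hat w_2)=v_0v_1'\hat w_2^2-2v_0v_0'\hat v_2\hat w_2+v_0'v_1\hat v_2^2.
$$
The first monomial of $Q(v_2')$ is $\hat v_2\hat w_2(v_2')^2$. The coordinate $v_1'$ has degree at most two in $G_*$, so the replacement rule still applies to $G_*$. In \eqref{eq:copy} and in the choice of the distinguished copy, take predecessors among the $3n-1$ members that are present in both groups. The classes remain distinct, and $p^2/m_o$ and $\Pi$ are unchanged. There are $3n-2=N-2$ undistinguished copies of these members, so we conclude as in Step~1.

\smallskip\noindent\emph{Step 3: $N=3n$ with $n\geq2$, in case \textup{(B)}.}
Start again from the chain for $3n+1$, and delete $w_2$ and $\hat w_2$. Let $v_2'$ be linear, with
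$$
E(v_2')=\hat v_2v_2'-v_0\hat v_0'\equiv v_2(v_2'-\theta/v_2).
$$
Let every copy, including $\hat v_0$, be quadratic with $Q(\hat y)=y(\hat y-y)^2$. The monomials have bidegrees $(1,2)$, $(2,1)$ and $(3,0)$, so they are admissible. Let $\hat v_n$ be distinguished, with $H=v_0\hat v_0'(\hat v_n-v_n)$. Lemma~\ref{lem:quartic} shows that this is a chain. Declare $c-2$ undistinguished copies linear.

\smallskip\noindent\emph{Step 4: $N=3$.}
Here $c=2$. The first group is $v_0,v_1,v_1'$, the slots are $v_0,v_1$, and $v_1'$ has value $v_0^2/v_1$. The second group consists of their copies. Use the order $\hat v_0,\hat v_1,v_1',\hat v_1'$, and let
\begin{align*}
E(\hat v_0)&=\hat v_0-v_0,&
Q(\hat v_1)&=v_0\hat v_1^2-2v_0v_1\hat v_1+\hat v_0v_1^2,\\
Q(v_1')&=(v_1v_1'-v_0^2)^2,&
Q(\hat v_1')&=v_1(\hat v_1')^2-2v_1v_1'\hat v_1'+\hat v_1(v_1')^2,\\
H&=v_0\hat v_0(\hat v_1'-v_1'),&
G&=v_0v_1'(1+v_1+v_1')^2.
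\end{align*}
The replacement rule is applied to $Q(v_1')$ and $G$, and $\hat v_1'$ is distinguished. The classes are those of $v_0$, $1$, $v_1$ and $v_0v_1$. The point $v_0$ is interior to the triangle with vertices $1$, $v_1^2$ and $v_0^4/v_1^2$. Translating by $v_0^3/v_1$ shows that $p^2/m_o=v_0^4/v_1$ is interior to $\Pi$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proofs of Theorems~\ref{thm:main} and~\ref{thm:two}]
The implications from (1) to (4) were recalled in the introduction. Assume (5), and project $X$ away from a factor whose column is linear. The generic fiber is cut out of $\PP^N$ by $c\leq N$ linear equations, so it is a nonempty linear space. Since $X$ is geometrically integral and the base is rational, (1) follows.

Now assume that (5) fails. We show that (4) fails. If $c\geq N+1$, Lemma~\ref{lem:forms} applies. Otherwise no column is linear, so each column sum is at least $c+1$, and the same lemma covers $c=N$. If $c=1$, then $X$ is a hypersurface of multidegree at least $(2,\ldots,2)$ with $r\geq3$, or of bidegree at least $(3,2)$ up to order. These have no decomposition of the diagonal by \cite[Theorems~1.1 and~1.3]{LX}.

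We are left with $2\leq c\leq N-1$, and in particular $N\geq3$. By Theorem~\ref{thm:chain}, it suffices to find a chain with $c-1$ linear coordinates.

For $r\geq3$, Proposition~\ref{prop:three} gives such a chain for the first three factors. It has $N$ slots. Taking $N-1$ of them as the $y_i$ in Lemma~\ref{lem:factor}, we add the other factors one at a time.

For $r=2$, a row of sum at least four is at least $(2,2)$ or, after exchanging the factors, at least $(3,1)$. Since the second column is not linear, some row is at least $(1,2)$. Thus Proposition~\ref{prop:two} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unequal}]
Each column sum is at least $c+1$. By Lemma~\ref{lem:forms}, we may assume that $c\leq N_1-1$.

In case (1), Proposition~\ref{prop:three} gives a chain for the first three factors with $N_3$ slots and $c-1$ linear coordinates. Every further factor has dimension at most $N_3$, so Lemma~\ref{lem:factor} adds it. Theorem~\ref{thm:chain} gives the conclusion.

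In case (2), we lower the dimensions $c-1$ times. Each time, subtract one from the last of the largest entries of $(N_1,\ldots,N_r)$. The result satisfies $N_1'\geq\cdots\geq N_r'\geq1$ and $N_1'\geq N_1-c+1\geq2$. Proposition~\ref{prop:one} and Lemma~\ref{lem:factor} give a chain for $(\prod_j\PP^{N_j'},\bd)$ without linear coordinates. Append each of the $c-1$ removed coordinates $u$ as a linear coordinate of value zero, with $E(u)=u$. Theorem~\ref{thm:chain} applies again.
\end{proof}

\begin{remark}\label{rmk:sharp}
Let $r=3$, take the rows $(2,1,1)$ and $(1,2,2)$, and put $e=(N_2+1)(N_3+1)$. We claim that $X_{\bar k}$ is rational if $N_1\geq2e+1$. The first equation is a combination of $e$ quadrics on $\PP^{N_1}$. They have a common zero. The lines through it that lie on all of them are given by $2e$ equations in $\PP^{N_1-1}$, so such a line exists. The generic fiber of $X$ over $\PP^{N_2}\times\PP^{N_3}$ is a smooth quadric in a hyperplane. The line meets this hyperplane, so the quadric has a rational point, which proves the claim. Taking $N_2=N_3$ shows that the bound in Theorem~\ref{thm:unequal}(1) is optimal up to a constant factor for $r=3$.
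\end{remark}

\end{document}
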